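\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Magneto-resistance and laminates in two-dimensional composites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the question whether hierarchical laminates produce all the effective conductivities that can be made from given materials in given proportions. We show that they do not for a single scalar equation in the plane. The earlier planar counterexamples require at least two potentials. Our example is a checkerboard of four anisotropic conductors in an arbitrarily weak transverse magnetic field. It is separated from all laminates by its magneto-resistance, by a factor which can be made arbitrarily large, and a variant is separated by its Hall coefficient. We also prove that, at zero field, the same question lies between the two $2\times2$ cases of Morrey's problem.
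\end{abstract}

\section{Introduction}

A plane conductor placed in a transverse magnetic field of intensity $h$ has a non-symmetric conductivity
\begin{equation}
\sigma(h)=S(h)+r(h)\,J,\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where the symmetric matrix $S(h)$ is even in $h$ and the scalar $r(h)$ is odd. The first-order term of $r$ describes the Hall effect, and the second-order term of $S$ describes the magneto-resistance. Such matrices belong to the general framework of $H$-convergence of Murat and Tartar \cite{MT}.

When $n$ conductors are mixed with volume fractions $\theta=(\theta_1,\dots,\theta_n)$, the possible effective conductivities form a set $G_\theta$, the $G$-closure. Layering the phases, then layering the resulting materials, and so on, gives a subset $L_\theta$, the lamination closure (see Definition~\ref{def}). Laminates are the main tool for showing that a bound is optimal, and it is a classical problem to decide whether
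\begin{equation}\label{question}
L_\theta=G_\theta .
\end{equation}
We refer to \cite{FM}, \cite[Chapters 30 and 31]{Mbook} and \cite[Section 2]{Mopen} for its history.

\bigskip

In dimension two, \eqref{question} was proved for two isotropic conductors by Lurie and Cherkaev \cite{LC} and by Murat and Tartar \cite{Tar}. It was extended to certain anisotropic pairs by Grabovsky \cite{Gra93} and Nesi \cite{Nesi}, and recently to all pairs of symmetric conductivities by Bogdan \cite{Bog}.

The known planar counterexamples concern systems. Milton \cite[Section 31.9]{Mbook} derived one with seven phases and three potentials from \v Sver\'ak's example \cite{Sve}, and Grabovsky \cite{Gra18} found a manifold of multi-field tensors which is stable under lamination but not under homogenization. For two phases, a counterexample with sixteen potentials is due to Cao, as reported in \cite{Bog}. The closest result to ours is that of Bogdan \cite{Bog}, who lowers the number of potentials to two. He also separates a checkerboard from laminates by combining several scalar measurements made with different pairs of phases. To our knowledge, \eqref{question} has remained open for one potential and one family of phases in the plane. For three-dimensional conductors, Milton \cite[Remark 2.4]{Mopen} suggested an approach through the Hall effect and sign changes of minors of the corrector. In the plane the determinant of the corrector is positive \cite{AN}, so another mechanism is needed.

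We take this mechanism from the work of Briane and Pater \cite{BP}, which extends \cite{Bri}. They show by duality that the magneto-resistance created by a microstructure is a non-negative energy, which measures the defect in a curl condition involving the Hall coefficient and the unperturbed current. They compute it for layered media, where it depends on the layering direction, and they discuss its vanishing for a four-phase checkerboard. Here this energy is used to detect the directions in which the Hall coefficient oscillates.

\bigskip

The present paper disproves \eqref{question} for one scalar equation in the plane (see Theorem~\ref{main}). For instance, the four conductivities
\begin{equation}\label{example}
\frac15\begin{pmatrix}5+b&3\\3&5+a\end{pmatrix}+h\,ab\,J,\qquad a,b\in\{-1,1\},
\end{equation}
taken in equal proportions, satisfy $L_\theta\ne G_\theta$ for every small $h\neq0$.

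The reason is the following. At zero field, a mixture of these phases reaches the arithmetic mean only if $a$ oscillates in the direction $e_1$ and $b$ in the direction $e_2$. In a laminate the two oscillations occur at different steps, so the Hall term $ab$ also oscillates only along $e_1$ and $e_2$. In a checkerboard it oscillates in oblique directions, which produce more magneto-resistance. The use of separately affine functions, here $ab$, to obstruct lamination goes back to \cite{Sve}, and it is applied to a checkerboard in \cite{Bog}.

The ratio between the two magneto-resistances can be arbitrarily large (see Corollary~\ref{cormag}). With slightly different phases the gap is already of first order in $h$ (see Corollary~\ref{corhall}).

We then examine the role of the magnetic field (see Theorem~\ref{zero}). For symmetric phases, a counterexample to \eqref{question} would give a rank-one convex function on $\R^{2\times2}$ which is not quasiconvex. On the other hand, a proof of \eqref{question} would show that no such function exists on symmetric $2\times2$ matrices. We do not decide the symmetric case.

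\bigskip

Section~\ref{s2} contains formulas for the effective magneto-resistance of laminates and of periodic media. They are compared in Section~\ref{s3}, where the main result is proved. Section~\ref{s4} treats the case of a zero field.

\subsection*{Notations}

\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of vectors and matrices, $A:B:=\tr(A^\T B)$, and $u\otimes v:=u\,v^\T$. Inequalities between symmetric matrices are those of quadratic forms.
\item Every $\sigma\in\R^{2\times2}$ is written $\sigma=S+rJ$ with $S$ symmetric. Indices carry over, as in $\sigma_*=S_*+r_*J$.
\item $\mathcal M(\alpha,\beta)$ is the set of $\sigma\in\R^{2\times 2}$ with $\sigma\xi\cdot\xi\ge\alpha|\xi|^2$ and $\sigma^{-1}\xi\cdot\xi\ge\beta^{-1}|\xi|^2$ for all $\xi$.
\item $Y:=(0,1)^2$, and $H^1_\sharp(Y)$ is the space of $Y$-periodic $H^1_{\rm loc}$ functions.
\item $\av{\cdot}$ is the volume average, over $Y$ or over the phases of a laminate.
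\item The effective matrix of a $Y$-periodic conductivity $\sigma$ is defined by $\sigma_*\lambda=\av{\sigma E}$, where $E=\lambda+\nabla w$, $w\in H^1_\sharp(Y)$ and $\dv(\sigma E)=0$.
\end{itemize}

\begin{Def}\label{def}
Fix $n$ phases in $\mathcal M(\alpha,\beta)$, with fixed orientations. A laminate is a finite binary tree whose leaves carry phases. Each inner node $v$ has two children $v',v''$, a proportion $t_v\in(0,1)$ and a unit normal $\xi_v$. Its conductivity $\sigma_v$ is the effective matrix of layers of $\sigma_{v'}$ and $\sigma_{v''}$ with normal $\xi_v$ and proportions $t_v$, $1-t_v$. The conductivity of the root is denoted by $\sigma_*$.

Let $\mathcal G$ (resp.\ $\mathcal L$) be the closure of the set of pairs $(\theta,\sigma_*)$ of volume fractions and effective matrices of periodic mixtures (resp.\ of laminates) of the phases. We set
\[
G_\theta:=\{\sigma:(\theta,\sigma)\in\mathcal G\},\qquad L_\theta:=\{\sigma:(\theta,\sigma)\in\mathcal L\}.
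\]
\end{Def}

Thus $L_\theta$ includes limits of laminates of unbounded rank whose fractions only tend to $\theta$. We use the following standard facts (see \cite{MT,Mbook}). The inclusion $\mathcal L\subset\mathcal G$ holds. Homogenization and lamination preserve $\mathcal M(\alpha,\beta)$, and they commute with the duality $\sigma\mapsto J^\T\sigma^{-1}J$. Since $\sigma_*\lambda\cdot\lambda=\av{SE\cdot E}$, they also preserve any bound $S\ge S_-$ with $S_-$ constant and positive definite.

\section{The two-dimensional effective magneto-resistance}\label{s2}

\subsection{The laminate case}

Consider a laminate. The volume $p_v$ of a node is defined by $p_{\rm root}=1$, $p_{v'}=t_vp_v$ and $p_{v''}=(1-t_v)p_v$. For a function $f$ on the nodes and an inner node $v$, set
\[
[f]_v:=f_{v'}-f_{v''},\qquad \hat f_v:=t_vf_{v'}+(1-t_v)f_{v''},\qquad w_v:=p_vt_v(1-t_v).
\]
Sums $\sum$ run over the inner nodes, the index $v$ is usually omitted, and $\|g\|^2:=\sum w\,|g|^2$. The average $\av f$ is the sum of $p_vf_v$ over the leaves. By telescoping,
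\begin{equation}\label{tele}
\av f-f_{\rm root}=\sum p\,(\hat f-f).
\end{equation}
Finally, for phases in $\mathcal M(\alpha,\beta)$, we put $d:=\big((1-t)S_{v'}+tS_{v''}\big)\xi\cdot\xi\in[\alpha,\beta]$ and
\begin{equation}\label{DM}
D:=\sum w\,\frac{|[S]\xi|^2}{d},\qquad M:=\sum w\,\frac{[r]^2}{d}.
\end{equation}
The quantity $D$ is the loss of conductivity due to the jumps of $S$. The quantity $M$ is the gain due to the jumps of the Hall term, and it plays the role of the layered magneto-resistance of \cite{BP}.

\begin{Prop}\label{lam}
Every laminate satisfies
\begin{equation}\label{trace}
\tr\sigma_*=\av{\tr\sigma}-D+M,
\end{equation}
\begin{equation}\label{drift}
\sum p\,|\hat S-S|\le D+M,\qquad |r_*-\av r|\le\sum p\,|\hat r-r|\le\sqrt{DM}.
\end{equation}
Moreover, $r_v$ lies between $r_{v'}$ and $r_{v''}$ at each inner node.
\end{Prop}

\begin{proof}
For a mean field $\lambda$, the fields in the two layers are $\lambda+(1-t)z\,\xi$ and $\lambda-tz\,\xi$ for some $z\in\R$. Continuity of the normal current gives $z\,d=-\xi\cdot[\sigma]\lambda$. Averaging the current, we get the lamination formula
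\begin{equation}\label{formula}
\sigma=\hat\sigma-\frac{t(1-t)}{d}\,\big([\sigma]\xi\big)\otimes\big([\sigma]^\T\xi\big).
\end{equation}
Let $\tau:=J\xi$ and $u:=[S]\xi$. Then $[\sigma]\xi=u+[r]\tau$, $[\sigma]^\T\xi=u-[r]\tau$, and $\tau\otimes u-u\otimes\tau=(u\cdot\xi)J$. Hence
\[
\hat S-S=\frac{t(1-t)}{d}\big(u\otimes u-[r]^2\,\tau\otimes\tau\big),\qquad
\hat r-r=\frac{t(1-t)}{d}\,[r]\;u\cdot\xi .
\]
Together with \eqref{tele} and the Cauchy-Schwarz inequality, this yields \eqref{trace} and \eqref{drift}. The second identity also reads
\[
d\,r_v=t\,(S_{v''}\xi\cdot\xi)\,r_{v'}+(1-t)\,(S_{v'}\xi\cdot\xi)\,r_{v''},
\]
which shows that $r_v$ is a convex combination of $r_{v'}$ and $r_{v''}$.
\end{proof}

The next estimate is the usual bound on the quadratic variation of a bounded process. It does not depend on the rank of the laminate.

\begin{Lem}\label{square}
Any function $f$ on the nodes with values in a Euclidean space satisfies
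\begin{equation}\label{sq}
\|[f]\|^2\le\av{|f|^2}+2\,\max|f|\,\sum p\,|\hat f-f|.
\end{equation}
\end{Lem}

\begin{proof}
At each inner node,
\[
t|f_{v'}|^2+(1-t)|f_{v''}|^2=|\hat f|^2+t(1-t)|[f]|^2\ge|f|^2-2|f|\,|\hat f-f|+t(1-t)|[f]|^2 .
\]
It remains to apply \eqref{tele} to $|f|^2$.
\end{proof}

\subsection{The periodic case}

We now perturb a medium whose unperturbed electric field is constant. For $\e=0$, the next statement is the two-dimensional magneto-resistance formula of \cite{Bri,BP} in this situation, written in variational form.

\begin{Prop}\label{per}
Let $S_0$ be a bounded, uniformly positive, $Y$-periodic symmetric matrix field with $\Div S_0=0$. Let $s$ be a bounded $Y$-periodic function with $\av s=0$, and set
\begin{equation}\label{m}
m:=\sum_{i=1}^2\ \max_{w\in H^1_\sharp(Y)}\big\langle 2s\,\partial_iw-S_0\nabla w\cdot\nabla w\big\rangle .
\end{equation}
As $\varrho:=|\e|+|h|\to0$, the effective matrix of $S_0+s\,(\e I_2+hJ)$ satisfies
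\begin{equation}\label{exp}
\tr\sigma_*=\av{\tr S_0}+m\,(h^2-\e^2)+O(\varrho^3),\qquad r_*=-m\,\e h+O(|h|\varrho^2).
\end{equation}
\end{Prop}

\begin{proof}
For $g\in L^2(Y)^2$, let $\Gamma g:=\nabla w$, where $w\in H^1_\sharp(Y)$ solves $\dv(S_0\nabla w)=\dv g$. The operator $\Gamma$ is bounded and self-adjoint. The symmetric matrix $K$ defined by $K\lambda:=\av{s\,\Gamma(s\lambda)}$ satisfies
\[
K\lambda\cdot\lambda=\max_{w\in H^1_\sharp(Y)}\av{2s\lambda\cdot\nabla w-S_0\nabla w\cdot\nabla w},
\]
so that $\tr K=m$.

Let $Z:=\e I_2+hJ$. Since $\Div S_0=0$, the electric field with mean $\lambda$ solves $E=\lambda-\Gamma(sZE)$, and $\av{S_0E}=\av{S_0}\lambda$. The Neumann series shows that $\sigma_*$ is analytic in $(\e,h)$ near the origin, and that
\[
\sigma_*=\av{S_0}-ZKZ+O(\varrho^3).
\]
Now $ZKZ=\e^2K+\e h\,mJ+h^2JKJ$, where $JKJ$ is symmetric with trace $-m$. Finally, $r_*$ vanishes when $h=0$, so its remainder is divisible by $h$.
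\end{proof}

\section{Comparison between laminates and a four-phase checkerboard}\label{s3}

\subsection{The main result}

Fix two positive numbers $\gamma,\delta$ such that
\begin{equation}\label{cond}
\gamma+\delta<1\qquad\text{and}\qquad\frac1{1-\delta}<m_\gamma:=1+\frac{64}{\pi^4}\,\frac{\gamma^2}{1-\gamma^2}.
\end{equation}
For any $\gamma\in(0,1)$ this holds when $\delta$ is small. Consider the four phases
\begin{equation}\label{phases}
S_0(a,b)+ab\,(\e I_2+hJ),\quad a,b\in\{-1,1\},\qquad\text{where }\ S_0(a,b):=\begin{pmatrix}1+\delta b&\gamma\\ \gamma&1+\delta a\end{pmatrix}.
\end{equation}
Example \eqref{example} corresponds to $\e=0$, $\gamma=3/5$ and $\delta=1/5$, for which $m_\gamma>1.36$ and $1/(1-\delta)=1.25$.

The checkerboard is the periodic mixture given by $a=q(y_1)$ and $b=q(y_2)$, where $q$ is the $1$-periodic function equal to $1$ on $(0,\frac12)$ and to $-1$ on $(\frac12,1)$. Its volume fractions are $\theta=(\frac14,\frac14,\frac14,\frac14)$, and its effective matrix is denoted by $\sigma_\sharp$.

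\begin{Theo}\label{main}
Assume \eqref{cond}. There exist $c,\eta_0>0$ such that, for $|\e|\le\eta_0$ and $0<|h|\le\eta_0$,
\begin{equation}\label{gap}
\operatorname{dist}(\sigma_\sharp,L_\theta)\ge c\,|h|\,(|\e|+|h|).
\end{equation}
In particular, $L_\theta\ne G_\theta$.
\end{Theo}

\begin{Rem}
The duality $\sigma\mapsto J^\T\sigma^{-1}J$ allows us to read the matrices \eqref{phases}, conjugated by $J$, as resistivities. For $\e=0$ these phases have a Hall coefficient $\pm1$ and no magneto-resistance of their own. The number $m$ of \eqref{m} is then the trace of the effective magneto-resistance matrix studied in \cite{Bri,BP}.
\end{Rem}

Theorem~\ref{main} rests on an inequality which holds for all laminates of the phases \eqref{phases}, whatever their rank and their volume fractions.

\begin{Lem}\label{key}
For any $\mu>1/(1-\delta)$ there exists $\eta>0$ with the following property. If $|\e|\le\eta$ and $0<|h|\le\eta$, then every laminate such that $\tr\sigma_*\ge\av{\tr\sigma}-\eta$ satisfies
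\begin{equation}\label{ineq}
\tr\sigma_*-\av{\tr\sigma}+\frac{(r_*-\av r)^2}{\mu h^2}\le\mu h^2 .
\end{equation}
\end{Lem}

\noindent\textit{Proof of Theorem \ref{main}.}
In the checkerboard, the field $S_0=S_0\big(q(y_1),q(y_2)\big)$ is divergence free and $s:=q(y_1)q(y_2)$ has mean zero. Thus Proposition~\ref{per} applies, with $\av{\tr S_0}=2$.

\smallskip
\noindent\textit{First step: $m\ge m_\gamma$.}
The Fourier coefficients $s_k$ of $s$ vanish unless $k_1$ and $k_2$ are both odd. In that case $|s_k|^2=16/(\pi^4k_1^2k_2^2)$, and these numbers add up to $1$.

In \eqref{m}, restrict $w$ to the same frequencies. Then $\nabla w\otimes\nabla w$ is invariant under the translations by $e_1/2$ and $e_2/2$, which change the signs of $q(y_1)$ and $q(y_2)$ respectively. Consequently,
\[
\av{S_0\nabla w\cdot\nabla w}=\av{S_0(0,0)\nabla w\cdot\nabla w}.
\]
Maximizing frequency by frequency, then pairing $(k_1,k_2)$ with $(k_1,-k_2)$, we obtain
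\[
m\ge\sum_k\frac{|s_k|^2}{1+\gamma\omega_k}=\sum_k\frac{|s_k|^2}{1-\gamma^2\omega_k^2},\qquad\text{where }\ \omega_k:=\frac{2k_1k_2}{|k|^2}.
\]
All the denominators of the last sum are at most $1$. The four frequencies $(\pm1,\pm1)$ have $\omega_k^2=1$ and total weight $64/\pi^4$. This gives $m\ge m_\gamma$.

\smallskip
\noindent\textit{Second step: separation.}
By \eqref{cond} we may fix $\mu$ with $1/(1-\delta)<\mu<m$. Let $\eta$ be given by Lemma~\ref{key}, take $\eta_0\le\eta$, and set
\[
\Phi(\sigma):=\tr\sigma-2+\frac{r^2}{\mu h^2}-\mu h^2 .
\]
When the fractions of a laminate tend to $\theta$, we have $\av{\tr\sigma}\to2$ and $\av r\to0$. Hence Lemma~\ref{key} implies
\begin{equation}\label{neg}
\Phi(\sigma)\le0\qquad\text{for every }\sigma\in L_\theta\text{ with }\tr\sigma>2-\eta .
\end{equation}
On the other hand, with $\varrho=|\e|+|h|$, the expansions \eqref{exp} give
\[
\Phi(\sigma_\sharp)=(m-\mu)\Big(h^2+\frac m\mu\,\e^2\Big)+O(\varrho^3)\ge\frac{m-\mu}{4}\,\varrho^2,
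\]
provided that $\eta_0$ is small.

Let $|\sigma-\sigma_\sharp|\le c\,|h|\varrho$ with $c\le1$. Then $\tr\sigma>2-\eta$ if $\eta_0$ is small. Moreover $|r-r_\sharp|/|h|\le c\varrho$ and $r_\sharp/h=O(\varrho)$, so that $|\Phi(\sigma)-\Phi(\sigma_\sharp)|\le Cc\,\varrho^2$, with $C$ independent of $c,\e,h$. For $c$ small we get $\Phi(\sigma)>0$, and $\sigma\notin L_\theta$ by \eqref{neg}. \qed

\bigskip

\noindent\textit{Proof of Lemma \ref{key}.}
Let $\alpha:=(1-\gamma-\delta)/2$ and $\eta\le\alpha/4$. The symmetric parts of the phases, and therefore those of all the nodes, satisfy
\begin{equation}\label{lower}
S\ge S_0(-1,-1)-\eta I_2\ge\alpha I_2 .
\end{equation}
All the nodes lie in $\mathcal M(\alpha,\beta)$ for some $\beta$ depending only on $\gamma,\delta$. Below, $C$ denotes constants which depend only on $\gamma,\delta$. We shall prove that
\begin{equation}\label{goal}
M\le\Big(\frac1{1-\delta}+C\eta^{1/4}\Big)h^2 .
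\end{equation}

\smallskip
\noindent\textit{First step: $D$ and $M$ are small.}
By Proposition~\ref{lam}, $|r|\le|h|$ at every node. Lemma~\ref{square} and \eqref{drift} then give
\begin{equation}\label{r1}
\alpha M\le\|[r]\|^2\le h^2+2|h|\sqrt{DM}.
\end{equation}
By \eqref{trace} and the assumption, $D\le M+\eta\le M+1$. Hence $\sqrt{DM}\le M+\sqrt M$. Since $|h|\le\alpha/4$, it follows that $\frac\alpha2M\le h^2+2|h|\sqrt M$. Therefore,
\begin{equation}\label{small}
M\le Ch^2,\qquad D\le C\eta,\qquad\sqrt{DM}\le C\eta^{1/2}|h|,\qquad\|[r]\|^2\le(1+C\eta^{1/2})\,h^2,
\end{equation}
where the last bound comes from \eqref{r1}.

\smallskip
\noindent\textit{Second step: $a$ jumps along $e_1$ and $b$ along $e_2$.}
Extend the labels $a,b$ from the leaves to all the nodes by the rules $a=\hat a$ and $b=\hat b$. Then $|a|,|b|\le1$, and $\|[a]\|,\|[b]\|\le1$ by Lemma~\ref{square}.

The function $f:=S-S_0(a,b)$ is bounded by $C$ and equals $\pm\e I_2$ on the leaves. As $S_0$ is affine in $(a,b)$, we have $\hat f-f=\hat S-S$. By Lemma~\ref{square}, \eqref{drift} and \eqref{small},
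\[
\|[f]\|^2\le2\e^2+C(D+M)\le C\eta .
\]
Also, $\|[S]\xi\|^2\le\beta D\le C\eta$ by \eqref{DM}. Writing $\xi=(\xi_1,\xi_2)$, we have
\[
\delta\,\big(\xi_1[b],\,\xi_2[a]\big)=[S_0(a,b)]\,\xi=[S]\xi-[f]\xi .
\]
It follows that
\begin{equation}\label{dir}
\|\xi_1[b]\|+\|\xi_2[a]\|\le C\eta^{1/2}.
\end{equation}
Since $|\xi_1|+|\xi_2|\ge1$, simultaneous jumps of $a$ and $b$ are negligible:
\begin{equation}\label{cross}
\sum w\,\big|[a][b]\big|\le\|[a]\|\,\|\xi_1[b]\|+\|\xi_2[a]\|\,\|[b]\|\le C\eta^{1/2}.
\end{equation}

\smallskip
\noindent\textit{Third step: $r$ jumps only along the two axes.}
The function $g:=r/h-ab$ vanishes on the leaves, and $|g|\le2$. Moreover,
\[
\widehat{ab}-ab=t(1-t)[a][b].
\]
By Lemma~\ref{square}, \eqref{drift}, \eqref{small} and \eqref{cross},
\[
\|[g]\|^2\le4\Big(\frac{\sqrt{DM}}{|h|}+\sum w\,\big|[a][b]\big|\Big)\le C\eta^{1/2}.
\]
Next, $[ab]=a_{v'}[b]+b_{v''}[a]$, so that $|\xi_1\xi_2[ab]|\le|\xi_1[b]|+|\xi_2[a]|$. Using \eqref{dir} and $[r]=h\,([g]+[ab])$, we deduce that
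\begin{equation}\label{axes}
\|\xi_1\xi_2[r]\|\le C\eta^{1/4}|h|.
\end{equation}

\smallskip
\noindent\textit{Conclusion.}
By \eqref{lower}, $d\ge1-\delta-\eta+2\gamma\,\xi_1\xi_2\ge\alpha$. Thus
\[
\frac1d\le\frac1{1-\delta}+C\big(\eta+|\xi_1\xi_2|\big),
\]
and the Cauchy-Schwarz inequality gives
\[
M\le\Big(\frac1{1-\delta}+C\eta\Big)\|[r]\|^2+C\,\|[r]\|\,\|\xi_1\xi_2[r]\| .
\]
With \eqref{small} and \eqref{axes}, this proves \eqref{goal}.

Now choose $\eta$ so small that \eqref{goal} implies $M\le\mu h^2$. By \eqref{trace} and \eqref{drift}, the left-hand side of \eqref{ineq} is at most
\[
-D+M+\frac{DM}{\mu h^2}\le M\le\mu h^2 .
\]
This is the desired inequality. \qed

\subsection{The magneto-resistance and the Hall coefficient}

For $\e=0$ the separation is achieved by a linear functional.

\begin{Cor}\label{cormag}
Assume \eqref{cond} and $\e=0$. Taking the supremum over all the laminates, with arbitrary volume fractions, we have
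\begin{equation}\label{limits}
\lim_{h\to0}\ \sup\ \frac{\tr\sigma_*-\av{\tr\sigma}}{h^2}=\frac1{1-\delta},\qquad\text{while}\qquad\lim_{h\to0}\frac{\tr\sigma_\sharp-2}{h^2}=m\ge m_\gamma .
\end{equation}
In particular, for small $h\ne0$, $\sigma_\sharp$ does not belong to the closed convex hull of $L_\theta$. The ratio of the second limit to the first is unbounded as $\gamma\to1$.
\end{Cor}

\begin{proof}
Let $\mu>1/(1-\delta)$. For small $h$, Lemma~\ref{key} gives $\tr\sigma_*-\av{\tr\sigma}\le\mu h^2$ when the left-hand side is at least $-\eta$, and this bound is trivial otherwise. Conversely, layering the two phases with $b=-1$ in equal proportions with normal $e_1$ gives $D=0$ and $M=h^2/(1-\delta)$. This proves the first limit. The second one follows from \eqref{exp} and from the first step of the proof of Theorem~\ref{main}. The assertion on the convex hull holds since the trace is linear. Finally, $(1-\delta)\,m_\gamma\to\infty$ as $\gamma\to1$ with $\delta=(1-\gamma)/2$.
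\end{proof}

For $\e\ne0$ the separation is visible at first order. Let $s_*:=\partial_hr_*|_{h=0}$. The effective Hall coefficient is $-s_*/\det\sigma_*(0)$, where $\sigma_*(0)$ is the effective matrix at $h=0$.

\begin{Cor}\label{corhall}
Assume \eqref{cond}, and let $\e\ne0$ be small. There is no sequence of laminates whose volume fractions, zero-field conductivities and Hall coefficients all converge to those of the checkerboard.
\end{Cor}

\begin{proof}
Fix $\mu$ with $1/(1-\delta)<\mu<m$, and set $\Delta_*:=\av{\tr\sigma}-\tr\sigma_*(0)$. For a fixed laminate with $\Delta_*<\eta$, letting $h\to0$ in \eqref{ineq} gives
\[
(s_*-\av{ab})^2\le\mu\,\Delta_* .
\]
For the checkerboard, $\av{ab}=0$, and \eqref{exp} gives $\Delta_\sharp=m\e^2+O(|\e|^3)$ and $s_\sharp=-m\e+O(\e^2)$. Hence $\Delta_\sharp<\eta$ and $s_\sharp^2>\mu\Delta_\sharp$ for small $\e\ne0$.
\end{proof}

\section{Case of a zero magnetic field}\label{s4}

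Theorem~\ref{main} holds for arbitrarily small $h\neq0$. To locate the difficulty of the case $h=0$, consider the following three assertions.
\begin{itemize}
\item[(M)] Every rank-one convex function $W:\R^{2\times2}\to\R$ is quasiconvex.
\item[(L)] $\mathcal L=\mathcal G$ for every finite family of symmetric positive definite $2\times2$ phases.
\item[(M$_s$)] Every real function $W$ on the symmetric $2\times2$ matrices which is convex in all the directions $\xi\otimes\xi$ satisfies $\av{W(A+\nabla^2\varphi)}\ge W(A)$, for all symmetric $A$ and all smooth $Y$-periodic $\varphi$.
\end{itemize}
Assertions (M) and (M$_s$) are the $2\times2$ cases of Morrey's problem. To our knowledge both are open. Their analogues fail for $2\times4$ matrices and for symmetric $3\times3$ matrices \cite{ABGP}.

\begin{Theo}\label{zero}
Assertion {\rm(M)} implies {\rm(L)}, and {\rm(L)} implies {\rm(M$_s$)}.
\end{Theo}

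The reduction of $G$-closures to quasiconvexification through sums of energies and complementary energies is classical (see \cite{FM} and \cite[Section 2]{Mopen}). In the first implication we need this reduction with exactly two potentials, so we give a complete proof.

\bigskip

\noindent\textit{Proof that {\rm(M)} implies {\rm(L)}.}
The set $\mathcal L$ is compact, and it is stable under lamination by the continuity of \eqref{formula}. Suppose that $(\theta_\circ,\sigma_\circ)\in\mathcal G\setminus\mathcal L$.

\smallskip
\noindent\textit{First step: separation.}
Let $\mathcal C$ be the set obtained from the convex hull of
\[
\big\{(\theta,\sigma,\sigma^{-1}):(\theta,\sigma)\in\mathcal L\big\}
\]
by adding non-negative symmetric matrices to the last two components. It is closed and convex.

It does not contain $(\theta_\circ,\sigma_\circ,\sigma_\circ^{-1})$. Otherwise, there would be a convex combination of points $(\theta^j,\sigma_j)\in\mathcal L$, with weights $\lambda_j>0$, such that $\sum_j\lambda_j\theta^j=\theta_\circ$ and
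\[
\sum_j\lambda_j\,(\sigma_j-\sigma_\circ)\,\sigma_j^{-1}(\sigma_j-\sigma_\circ)=\sum_j\lambda_j\big(\sigma_j-2\sigma_\circ+\sigma_\circ\sigma_j^{-1}\sigma_\circ\big)\le0 .
\]
All the $\sigma_j$ would then equal $\sigma_\circ$, and laminating them would give $(\theta_\circ,\sigma_\circ)\in\mathcal L$.

Hence there exist $\kappa\in\R^n$ and symmetric matrices $N,N_0\ge0$ such that
\[
F(\theta,\sigma):=\kappa\cdot\theta+N:\sigma+N_0:\sigma^{-1}
\]
satisfies $F(\theta_\circ,\sigma_\circ)<\min_{\mathcal L}F$. Let this minimum be attained at $(\bar\theta,\bar\sigma)$. With $A:=\sigma-\bar\sigma$ and $N':=\bar\sigma^{-1}N_0\bar\sigma^{-1}$, we have
\begin{equation}\label{F}
F(\theta,\sigma)-F(\bar\theta,\bar\sigma)=\kappa\cdot(\theta-\bar\theta)+(N-N'):A+N':A\sigma^{-1}A .
\end{equation}

\smallskip
\noindent\textit{Second step: reduction to two potentials.}
Laminate a proportion $t$ of $(\theta,\sigma)\in\mathcal L$ with $(\bar\theta,\bar\sigma)$, using any normal $\xi$. The derivative of $F$ at $t=0$ is non-negative. By \eqref{formula}, this means that
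\begin{equation}\label{first}
\kappa\cdot(\theta-\bar\theta)+(N-N'):(A-\Pi)\ge0,\qquad\text{where }\ \Pi:=\frac{A\xi\otimes A\xi}{\sigma\xi\cdot\xi}.
\end{equation}
By the Cauchy-Schwarz inequality, $0\le\Pi\le A\sigma^{-1}A$.

Two non-negative matrices are simultaneously diagonalizable by congruence, so we may write
\[
N=\sum_{k=1}^2n_k\,f_k\otimes f_k,\qquad N'=\sum_{k=1}^2n_k'\,f_k\otimes f_k,\qquad n_k,n_k'\ge0 .
\]
Let $R:=\sum_k\min(n_k,n_k')\,f_k\otimes f_k$. Define $\tilde F$ like $F$, with $N-R$ and $\bar\sigma(N'-R)\bar\sigma$ in place of $N$ and $N_0$. Then $\tilde F(\theta,\sigma)-\tilde F(\bar\theta,\bar\sigma)$ is given by \eqref{F} with $N'-R$ instead of $N'$ in the last term. This difference is negative at $(\theta_\circ,\sigma_\circ)$, since $R\ge0$. It is non-negative on $\mathcal L$ by \eqref{first}, since
\[
(N'-N):\Pi\le(N'-R):\Pi\le(N'-R):A\sigma^{-1}A .
\]
Thus $\tilde F(\theta_\circ,\sigma_\circ)<\min_{\mathcal L}\tilde F$. For each $k$, only one of $N-R$ and $N'-R$ can contain $f_k\otimes f_k$. Therefore, for two vectors $\bar g_1,\bar g_2$,
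\[
\tilde F(\theta,\sigma)=\kappa\cdot\theta+\sum_{k=1}^2\sigma^{(k)}\bar g_k\cdot\bar g_k,
\]
where each $\sigma^{(k)}$ stands for either $\sigma$ or its dual $J^\T\sigma^{-1}J$.

\smallskip
\noindent\textit{Third step: use of {\rm(M)}.}
For a matrix $B$ with rows $g_1,g_2$, set
\[
W(B):=\min_{(\theta,\sigma)\in\mathcal L}\Big(\kappa\cdot\theta+\sum_{k=1}^2\sigma^{(k)}g_k\cdot g_k\Big).
\]
This function is continuous, with quadratic growth. If $B'-B''=z\otimes\xi$, laminate minimizers for $B'$ and $B''$ with normal $\xi$. Since duality commutes with lamination, the Dirichlet principle gives
\[
W\big(tB'+(1-t)B''\big)\le t\,W(B')+(1-t)\,W(B'').
\]
So $W$ is rank-one convex, and it is quasiconvex by (M).

Consider a periodic mixture with fractions $\theta$ and effective matrix $\sigma_*$. Let $\nabla u_k$ be the electric field with mean $\bar g_k$ for the conductivity $\sigma^{(k)}$, and let $u=(u_1,u_2)$. As the pure phases belong to $\mathcal L$,
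\[
\tilde F(\theta,\sigma_*)=\kappa\cdot\theta+\sum_{k=1}^2\av{\sigma^{(k)}\nabla u_k\cdot\nabla u_k}\ge\av{W(\nabla u)}\ge W(\av{\nabla u})=\min_{\mathcal L}\tilde F .
\]
This inequality extends to $\mathcal G$ by continuity, which contradicts the second step. \qed

\bigskip

\noindent\textit{Proof that {\rm(L)} implies {\rm(M$_s$)}.}
The function $W$ is separately convex in a basis of matrices $\xi\otimes\xi$, hence continuous. By mollification we may assume that it is smooth.

Choose $\ell$ so large that $\Sigma:=\ell I_2+J^\T(A+\nabla^2\varphi)J\ge I_2$. The field $\Sigma$ is divergence free, so its effective matrix is $\av\Sigma$. The function $f(\sigma):=W\big(J(\sigma-\ell I_2)J^\T\big)$ is convex in all the directions $\tau\otimes\tau$, and we have to show that $\av{f(\Sigma)}\ge f(\av\Sigma)$.

Approximate $\Sigma$ uniformly by symmetric fields taking finitely many values, and apply (L) to each of them. This gives a sequence of laminates, with symmetric phases in a fixed set $\mathcal M(\alpha,\beta)$, such that
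\[
\sigma_*\to\av\Sigma,\qquad\av\sigma\to\av\Sigma,\qquad\av{f(\sigma)}\to\av{f(\Sigma)} .
\]
Here $M=0$, so $D\to0$ by \eqref{trace}. By Lemma~\ref{square} and \eqref{drift}, $\|[\sigma]\|$ stays bounded.

A symmetric matrix $B$ lies within $2|B\xi|$ of a multiple of $J\xi\otimes J\xi$. On bounded sets, the Hessian of $f$ therefore satisfies $\nabla^2f\,(B,B)\ge-C|B|\,|B\xi|$. At each inner node, Taylor's formula yields
\[
t\,f(\sigma_{v'})+(1-t)f(\sigma_{v''})-f(\sigma_v)\ge-C\,t(1-t)\,|[\sigma]|\,|[\sigma]\xi|-C\,|\hat\sigma-\sigma| .
\]
Summing by means of \eqref{tele} and \eqref{drift}, we get $\av{f(\sigma)}-f(\sigma_*)\ge-C(\sqrt D+D)$. The conclusion follows by passing to the limit. \qed

\begin{Rem}
Two phases cannot replace the four phases of Theorem~\ref{main}. The transformation of Dykhne and Milton \cite{Dyk,M88} turns any two planar conductivities into symmetric ones, and it commutes with homogenization and lamination. By \cite{Bog}, every effective matrix of two symmetric planar phases is that of a laminate of rank at most three with the same fractions.

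Theorem~\ref{main} does not decide the case of three phases, nor the case of isotropic or freely rotating phases, nor the problem in which the volume fractions are not prescribed.
\end{Rem}

\end{document}
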